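\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\divi}{div}
\DeclareMathOperator{\id}{id}
\newcommand{\bCH}{\mathbf{CH}}
\newcommand{\bPic}{\mathbf{Pic}}
\newcommand{\defi}[1]{\textsf{#1}}
\newcommand{\kbar}{{\overline{k}}}
\newcommand{\et}{\textup{\'et}}
\def\P{\mathbb{P}}
\def\O{\mathcal{O}}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\G{\mathbb{G}}
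\def\cA{\mathcal{A}}
\def\cE{\mathcal{E}}
\def\cL{\mathcal{L}}
\def\cM{\mathcal{M}}
\def\cQ{\mathcal{Q}}
\def\fa{\mathfrak{a}}

\title[Stable rationality of Fano schemes of linear spaces]
{Stable rationality of Fano schemes of second maximal linear spaces on intersections of two quadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X\subset\P^{2g+1}$ be a smooth complete intersection of two quadrics over a field $k$ of characteristic $\neq2$, and let $J$ be the associated hyperelliptic Jacobian. Ji and Suzuki showed that the Fano scheme $F_{g-2}(X)$ is $k$-rational if $X$ contains a $(g-1)$-plane, and they proved a converse for an auxiliary threefold. We prove the converse for $F_{g-2}(X)$ itself when $J$ has Picard number one and either $g$ is even or $k=\R$. This follows from a necessary and sufficient condition for retract rationality of $F_{g-2}(X)$, valid for all $g$, $k$, and $J$. In the other direction, for every $g$ we construct a real $X$ with no real $(g-1)$-plane for which $F_{g-2}(X)$ is stably rational.
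\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a field of characteristic $\neq2$, let $g\geq2$, and let $X\subset\P^{2g+1}$ be a smooth complete intersection of two quadrics over $k$. The pencil $\cQ\to\P^1$ of quadrics through $X$ determines a hyperelliptic curve $C$ of genus $g$, with principally polarized Jacobian $(J,\theta)$. The Fano scheme $F_{g-1}(X)$ of maximal linear spaces is a torsor under $J$ \cite{Reid,Wang}. The next Fano scheme, $F_{g-2}(X)$, has dimension $3g-3$ and is a form of a moduli space of rank two bundles on $C$ \cite{DR}. Ji and Suzuki proved that a $k$-point on $F_{g-1}(X)$ makes $F_{g-2}(X)$ rational over $k$ \cite[Theorem 1.1]{JS}. This paper is about the converse.

For $g=2$ we have $F_0(X)=X$, and the converse is a theorem of Hassett--Tschinkel \cite{HT} and Benoist--Wittenberg \cite{BW}. Our interest is in $g\geq3$, where the best result so far is the main theorem of \cite{JS}. Hyperbolic reduction of $\cQ$ along a $k$-point of $F_{g-2}(X)$ gives a quadric surface bundle $\cQ^{(g-2)}\to\P^1$, and $F_{g-2}(X)$ is birational to $\Sym^{g-1}\cQ^{(g-2)}$. By \cite[Theorem 1.2]{JS}, rationality of the threefold $\cQ^{(g-2)}$ forces $F_{g-1}(X)(k)\neq\emptyset$. The obstruction used there is specific to threefolds and does not pass to symmetric powers, so the question for $F_{g-2}(X)$ was left open \cite[Remark 4.14]{JS}.

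Let $\rho(J)$ be the Picard number of $J$ over $k$, that is, the rank of the group of Rosati-symmetric elements of $\End_k(J)$. Our first result is the converse for $F_{g-2}(X)$, with rationality weakened to retract rationality.

\begin{thm}\label{thm:converse}
Over a field $k$ of characteristic $\neq2$, fix $g\geq2$, and let $X\subset\P^{2g+1}$ be a smooth complete intersection of two quadrics with $\rho(J)=1$. Assume that $g$ is even or that $k=\R$. The following are equivalent:
\begin{enumerate}
\item $F_{g-1}(X)(k)\neq\emptyset$;
\item $F_{g-2}(X)$ is $k$-rational;
\item $F_{g-2}(X)$ is stably $k$-rational;
\item $F_{g-2}(X)$ is retract $k$-rational.
\end{enumerate}
\end{thm}

The condition $\rho(J)=1$ holds, for example, if the Galois group of the $2g+2$ singular quadrics contains the alternating group. In that case the Galois module $J[2]$ has only scalar endomorphisms (compare \cite{Zarhin}).

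Theorem~\ref{thm:converse} comes from a criterion that needs no assumption on $g$, $k$, or $J$. Suppose that $F_{g-2}(X)(k)\neq\emptyset$, which is necessary for retract rationality. Put $P=F_{g-1}(X)$, and let $S\to C$ be the smooth conic bundle of lines in the fibers of $\cQ^{(g-2)}\to\P^1$. Both $P$ and $S$ have Albanese variety $J$. Two maps $u,v$ from a smooth projective curve $B$ to $P$, or to $S$, therefore give an endomorphism
\[
e(u,v)=u_*\circ v^\dagger\colon J\to J_B\to J,
\]
where $v^\dagger$ is the adjoint of $v_*$ for the principal polarizations. Extending linearly over the normalizations of the geometric components, every $1$-cycle on $P\times P$ or $S\times S$ \defi{induces} an endomorphism of $J$. The main result of this paper is the following.

\begin{thm}\label{thm:criterion}
Over a field $k$ of characteristic $\neq2$, fix $g\geq2$, and let $X\subset\P^{2g+1}$ be a smooth complete intersection of two quadrics with $F_{g-2}(X)(k)\neq\emptyset$. The following are equivalent:
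\begin{enumerate}
\item\label{c:factor} $F_{g-2}(X)\times N$ is $k$-rational for some variety $N$;
\item\label{c:retract} $F_{g-2}(X)$ is retract $k$-rational;
\item\label{c:chow} $\cQ^{(g-2)}$ is universally $\CH_0$-trivial;
\item\label{c:cycle} $\id_J$ is induced by a $1$-cycle on $(P\times P)\sqcup(S\times S)$ defined over $k$.
\end{enumerate}
\end{thm}

Condition~\eqref{c:cycle} is modeled on Voisin's criterion for complex threefolds in terms of the minimal class \cite{Voisin}, with the torsors of \cite{HT,BW} in place of the intermediate Jacobian. It has a simple numerical consequence, which is equivalent to it when $\rho(J)=1$.

\begin{thm}\label{thm:odd}
In the setting of Theorem~\ref{thm:criterion}, assume $F_{g-1}(X)(k)=\emptyset$.
\begin{enumerate}
\item If $F_{g-2}(X)$ is retract $k$-rational, then $F_{g-1}(X)$ contains a curve over $k$ of odd degree with respect to $\theta$.
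\item If $\rho(J)=1$ and such a curve exists, then $F_{g-2}(X)$ is retract $k$-rational, $g$ is odd, and $(g-1)[F_{g-1}(X)]=0$ in $H^1(k,J)$.
\end{enumerate}
\end{thm}

The situation in (2) does occur for $g=3$, even with $\End(J_\kbar)=\Z$ (Proposition~\ref{prop:genus3}). So Theorem~\ref{thm:converse} does not extend to odd $g$ over arbitrary fields.

\subsection{Stably rational Fano schemes over $\R$}
The assumption $\rho(J)=1$ cannot be removed from Theorem~\ref{thm:converse} either, for any value of $g$.

\begin{thm}\label{thm:example}
For every $g\geq2$, there is a smooth complete intersection of two quadrics $X\subset\P^{2g+1}$ over $\R$ such that $F_{g-2}(X)$ is stably $\R$-rational and $F_{g-1}(X)(\R)=\emptyset$.
\end{thm}

The equations are given in~\eqref{eq:pencil}. Ji and Suzuki point out that it is unknown whether rationality of the Fano schemes depends only on the real isotopy class of $X$ \cite[Remark 5.8]{JS}. For stable rationality it does not.

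\begin{cor}\label{cor:isotopy}
For every $g\geq2$, there are isotopic smooth complete intersections of two quadrics $X,X'\subset\P^{2g+1}$ over $\R$ such that $F_{g-2}(X)$ is stably $\R$-rational and $F_{g-2}(X')$ is not retract $\R$-rational.
\end{cor}

Our examples use a dihedral cover of the line. This idea goes back to Beauville--Colliot-Th\'el\`ene--Sansuc--Swinnerton-Dyer \cite{BCTSS}, and the Chebyshev cubic appears in the stably rational cubics of Tschinkel--Zhang \cite{TZ}. Those papers work with universal torsors over surfaces, whereas we parametrize isotropic sections of rank eight orthogonal bundles on $C$. The link between $0$-cycles on quadric bundles and reduced norms is due to Colliot-Th\'el\`ene--Skorobogatov \cite{CTS}. Colliot-Th\'el\`ene--Pirutka \cite{CTP24} used it to prove universal $\CH_0$-triviality of certain real quadric surface bundles, in some cases with the help of complex multiplication.

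One case of the original question remains open. If $g\geq3$ and $F_{g-1}(X)$ has a curve of odd degree but no $k$-point, we do not know whether $F_{g-2}(X)$ can be $k$-rational. Theorem~\ref{thm:example} shows that no stable birational invariant can rule this out in general.

\subsection{Outline}
Section~\ref{sec:prelim} collects what we need about $\cQ^{(g-2)}$ and introduces a condition on reduced norms. Section~\ref{sec:modules} shows that this condition makes $F_{g-2}(X)$ a factor of a rational variety. Section~\ref{sec:cycles} relates it to $1$-cycles and proves Theorems~\ref{thm:criterion} and~\ref{thm:odd}. In Section~\ref{sec:real} we work over $\R$, finish the proof of Theorem~\ref{thm:converse}, and construct the examples.

\subsection*{Notation}
The letters $K$ and $L$ denote field extensions of $k$. We write $A_0$ for the Chow group of $0$-cycles of degree zero, ${}^t\Gamma$ for the transpose of a correspondence $\Gamma$, and $J_B$ for the Jacobian of a curve $B$. Standard facts on quadratic forms, such as Springer's theorem on odd degree extensions, can be found in \cite{EKM}. Results of \cite{JS} are numbered as in the arXiv version.

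\section{Preliminaries}\label{sec:prelim}

Put $P=F_{g-1}(X)$ and $M=F_{g-2}(X)$. Until the end of Section~\ref{sec:cycles}, we fix $\ell\in M(k)$ and let $\phi\colon Y=\cQ^{(g-2)}\to\P^1$ be the hyperbolic reduction along $\ell$. In Sections~\ref{sec:Y}, \ref{sec:norms}, and~\ref{sec:modules} we also allow $g=1$, with $M=\Spec k$ and $Y=\cQ$.

\subsection{The threefold $\cQ^{(g-2)}$}\label{sec:Y}

\begin{prop}[{\cite[Theorems 1.1 and 1.3, Lemma 3.1, Proposition 3.2]{JS}}]\label{prop:Y}\hfill
\begin{enumerate}
\item $Y\subset\P^1\times\P^{g+2}$ is a smooth complete intersection of $g-1$ divisors of type $(1,1)$ and one of type $(1,2)$. The fibers of $\phi$ are quadric surfaces of corank $\leq1$, and the discriminant cover is $\pi\colon C\to\P^1$.
\item $M$ is $k$-birational to $\Sym^{g-1}Y$.
\item $P(K)\neq\emptyset$ if and only if $\phi_K$ has a section. In that case $M_K$ is $K$-rational.
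\end{enumerate}
\end{prop}

By Springer's theorem, the existence of a point on $P$ is insensitive to purely inseparable extensions.

Let $H$ be the hyperplane class from $\P^{g+2}$, and let $\Phi$ be the class of a fiber of $\phi$. All fibers are geometrically integral and the generic one has nontrivial discriminant, so $\Pic(Y_K)=\Z H\oplus\Z\Phi$ for every $K$. By weak Lefschetz and Poincar\'e duality, $H^*(Y_\kbar,\Z_2)$ is torsion-free, vanishes in degrees $1$ and $5$, and has basis $H,\Phi$ in degree $2$. We have
\[
H^3=2g-1,\qquad H^2\Phi=2,
\]
so $Y$ has a $0$-cycle of degree one. The degree map is injective on $\CH_0$ of each fiber. Hence $2x=\deg(x)H^2\Phi$ for $x\in\CH_0(Y_K)$, and $A_0(Y_K)$ is killed by $2$.

Let $p\colon S\to C$ be the smooth conic bundle of lines in the fibers of $\phi$, and let $U\subset S\times Y$ be the universal line. A point of a smooth quadric surface amounts to one line from each ruling. So, away from the singular fibers, $Y$ is the Weil restriction of $S$ along $\pi$. Let $\cA$ be the Azumaya quaternion algebra on $C$ with Severi--Brauer scheme $S$, and let $A$ be its generic fiber.

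\subsection{The intermediate Jacobian and its torsors}
Let $\bCH^2$ be the codimension two Chow scheme of $Y$ \cite{BW}. Its group of $\kbar$-points is $\CH^2(Y_\kbar)$, and its components $(\bCH^2)^\gamma$ are indexed by the classes $\gamma\in\NS^2(Y_\kbar)$.

\begin{prop}[{\cite[Lemmas 4.6 and 4.11, Propositions 4.7 and 4.10]{JS}}]\label{prop:IJ}
The universal line identifies $J$ with $(\bCH^2)^0$ as principally polarized abelian varieties. The group $\NS^2(Y_\kbar)$ has a Galois-invariant basis $s,l$, where $l$ is the class of a line in a fiber and $s\cdot\Phi=1$, such that:
\begin{enumerate}
\item some class in $\CH^2(P\times Y)$ induces an isomorphism $P\cong(\bCH^2)^s$;
\item $[(\bCH^2)^l]=[\bPic^1_C]=2[P]$ and $4[P]=0$ in $H^1(k,J)$.
\end{enumerate}
\end{prop}

Here and throughout, $P$ has the torsor structure given by (1). Thus $(\bCH^2)^\gamma$ has class $n[P]$ for an integer $n\equiv\gamma\cdot\Phi\pmod 2$.

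The Tate module $T_2J$ is $H^3(Y_\kbar,\Z_2(2))$, compatibly with correspondences, and the polarization is minus the cup product \cite[Section 2]{BW20}. So if $B$ is a smooth projective curve and $\Gamma\in\CH^2(B\times Y)$, then $\Gamma_*\colon J_B\to J$ and ${}^t\Gamma_*\colon J\to J_B$ are adjoint up to sign.

\subsection{Zero-cycles and reduced norms}\label{sec:norms}

\begin{defn}
A function $h\in K(\P^1)^*$ is \defi{admissible} if $\divi(h)=\phi_*x$ for some $0$-cycle $x$ on $Y_K$. We say that $Y$ satisfies the \defi{norm condition} if, for every $K$, every admissible function lies in $K^*\cdot\Nrd(A_{K(C)}^*)$.
\end{defn}

The next lemma is the easy part of the description of $A_0(Y_K)$ in \cite{CTS}.

\begin{lem}\label{lem:norm}
If ${}^tU_*\colon A_0(Y_K)\to\CH_0(S_K)$ is zero for every perfect $K$, then $Y$ satisfies the norm condition.
\end{lem}
\begin{proof}
Let $\divi(h)=\phi_*x$. Squares are reduced norms, and field norms of reduced norms are reduced norms. So the conclusion descends along odd degree extensions, and we may assume that $K$ is perfect.

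The class ${}^tU_*x$ is represented by a cycle $x'$ with $p_*x'=\pi^*\divi(h)$ as divisors. Over a smooth fiber of $\phi$ this follows from the description by rulings. Over a singular fiber it follows by comparing degrees, since only one point of $C$ lies over it. By assumption $x'=\sum\divi(h_i)$ for functions $h_i$ on integral curves $B_i\subset S_K$. Hence $h$ is a constant times the product of the norms $\Nm_{B_i/C}(h_i)$, taken over the $B_i$ that dominate $C$. The function fields of these curves split $A$, so these norms are reduced norms.
\end{proof}

\section{Fano schemes and quaternionic modules}\label{sec:modules}

In this section $g\geq1$. We write $\O(1)=\pi^*\O_{\P^1}(1)$, a line bundle of degree two on $C$. The canonical bundle is $\omega\cong\O(g-1)$, and all its global sections come from $\P^1$.

\subsection{Isotropic sections of orthogonal bundles}
By an \defi{orthogonal bundle} we mean a vector bundle $V$ on $C_K$ with a nondegenerate quadratic form $q\colon V\to\omega$. Its slope is $\mu(V)=g-1$. The first lemma is a version of Cassels' theorem on small zeros; see \cite{Pfister} for results of this kind over function fields.

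\begin{lem}\label{lem:small}
An orthogonal bundle $V$ of rank $\leq8$ with isotropic generic fiber has an isotropic line subbundle of degree $\geq-7(g+1)$.
\end{lem}
\begin{proof}
Riemann--Roch, applied to twists by powers of $\O(1)$, shows that any bundle $G$ has a line subbundle of degree $\geq\mu(G)-g-1$. Let $\xi\subset V$ be an isotropic line subbundle of maximal degree $-e$, and suppose $e>0$. Then $\mu(V/\xi)\geq g-1+e/7$, so $V/\xi$ has a line subbundle $\Pi/\xi$ of degree $a\geq e/7-2$. The form $q|_\Pi$ is the product of the projection $\Pi\to\Pi/\xi$ and a linear map $\lambda\colon\Pi\to\omega\otimes(\Pi/\xi)^{-1}$.

If $\lambda\neq0$, its kernel is an isotropic line subbundle of degree $\geq-e+2a-2g+2$. Maximality gives $a\leq g-1$, so $e\leq7(g+1)$. If $\lambda=0$, every line subbundle of $\Pi$ is isotropic. Then $-e\geq(a-e)/2-g-1$, so $e\leq2g+4$.
\end{proof}

\begin{lem}\label{lem:mult}
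Over an algebraically closed field, let $\langle\ ,\ \rangle\colon G'\times G\to\omega$ be a perfect pairing of rank four bundles on $C$. Let $b\geq0$ be such that $H^1(G\otimes\cL)=H^1(G'\otimes\cL)=0$ for all line bundles $\cL$ of degree $\geq b$, and let $m\geq3(b+g)$. For $j\geq1$, the set of $u\in H^0(G'(m))$ for which
\[
\langle u,\cdot\rangle\colon H^0(G(m))\to H^0(\omega(2m))
\]
has a cokernel of dimension $j$ has codimension $>j$.
\end{lem}
\begin{proof}
It suffices to show that the pairs $(u,\lambda)$, where $\lambda$ is a nonzero linear form on $H^0(\omega(2m))$ and $\lambda\langle u,\cdot\rangle=0$, form a set of dimension $<h^0(G'(m))$.

Fix $\lambda\neq0$ and a line bundle $\cL$ of degree $2m+g$. Since $h^0(\cL)\geq2m+1$ and $h^0(\omega(2m)\otimes\cL^{-1})=2m-1$, there is $D\in|\cL|$ such that $\lambda$ kills $H^0(\omega(2m)(-D))$. Replace $D$ by an effective divisor of least degree $r$ with this property, so that $1\leq r\leq2m+g$. Then $\lambda$ comes from a linear form on $\omega(2m)|_D$. In particular, the $\lambda$ with given $r$ form a set of dimension $\leq2r$.

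By minimality of $D$, the form $\lambda\langle\ ,\ \rangle$ is a perfect pairing between the $4r$-dimensional spaces $G'(m)|_D$ and $G(m)|_D$. In each of them, the global sections span a subspace of codimension at most $4\max(0,r+b-2m)$. So on global sections the pairing has rank at least
\[
4r-8\max(0,r+b-2m).
\]
This exceeds $2r$. That is clear if $r\leq2m-b$, and otherwise it follows from $r+b-2m\leq b+g$ and $r>4(b+g)$. Thus the $u$ that go with $\lambda$ have codimension $>2r$, as required.
\end{proof}

For an orthogonal bundle $V$, let $I_m(V)$ be the subscheme of the affine space $H^0(V(m))$ defined by $q(v)=0$.

\begin{prop}\label{prop:sections}
Let $V$ be an orthogonal bundle of rank eight on $C_K$. There is $m_0$ such that, for every $m\geq m_0$ and every $L/K$ over which the generic fiber of $V$ becomes hyperbolic, $I_m(V)_L$ is irreducible and has a dense open subscheme isomorphic to an open subset of an affine space. Its generic point is a nonzero section.
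\end{prop}
\begin{proof}
Apply Lemma~\ref{lem:small} over $L$ to $V$, then to $\xi^\perp/\xi$ for the line subbundle $\xi$ obtained, and so on. This gives an isotropic subbundle $\Lambda\subset V_L$ of rank four, filtered by line bundles of degree $\geq-7(g+1)$. It pairs perfectly with $\Lambda'=V_L/\Lambda$. Since $\Lambda'$ is a quotient of $V_L$, Lemma~\ref{lem:mult} applies to $(G',G)=(\Lambda',\Lambda)$ with a constant $b$ that does not depend on $L$. Put $m_0=3(b+g)$.

Choose a splitting $H^0(V_L(m))=H^0(\Lambda'(m))\oplus H^0(\Lambda(m))$ and write $v=u+x$ accordingly. The equation of $I_m(V)$ becomes
\[
q(u)+\langle u,x\rangle=0\quad\text{in }H^0(\omega(2m)),
\]
which is affine linear in $x$. Every component of $I_m(V)_L$ has dimension at least $h^0(V(m))-h^0(\omega(2m))$. By Lemma~\ref{lem:mult}, the locus where $\langle u,\cdot\rangle$ is not surjective has smaller dimension. Its complement is therefore dense, and it is an affine bundle over an open subset of $H^0(\Lambda'(m))\setminus\{0\}$.
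\end{proof}

\begin{defn}
Let $c\in K^*$. A geometrically integral $K$-variety $I$ is a \defi{splitting variety} for $(A,c)$ if
\begin{enumerate}
\item $c\in\Nrd(A_{L(C)}^*)$ for $L=K(I)$, and
\item $I_L$ is $L$-rational for every $L/K$ such that $c\in\Nrd(A_{L(C)}^*)$.
\end{enumerate}
\end{defn}

This property is preserved by extension of $K$. Any two splitting varieties for $(A,c)$ are stably $K$-birational, since each is rational over the function field of the other.

The Pfister form $\Nrd\perp-c\Nrd$ is isotropic if and only if it is hyperbolic, if and only if $c$ is a reduced norm. By Tsen's theorem this is always so over $\overline K(C)$. Proposition~\ref{prop:sections} therefore gives the following.

\begin{cor}\label{cor:splitting}
Let $V$ be an orthogonal bundle on $C_K$ whose generic fiber is similar to $\Nrd\perp-c\Nrd$. For $m\gg0$, the smooth locus of $I_m(V)$ is dense in $I_m(V)$ and is a splitting variety for $(A,c)$.\qed
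\end{cor}

\subsection{The stack of $\cA$-modules and its properties}
Let $\cM$ be the stack of locally free left $\cA$-modules $\cE$ of rank one, together with an isomorphism between the reduced norm line bundle of $\cE$ and $\omega$. Such an $\cE$ is an orthogonal bundle of rank four, whose form satisfies $q_\cE(av)=\Nrd(a)q_\cE(v)$.

Over $\kbar$, write $\cA=\mathcal End(E_0)$ and $S=\P(E_0)$. Then $\cE=\mathcal Hom(E,E_0)$ and $q_\cE=\det$, where $E$ is a rank two bundle with an isomorphism $\det E\cong\det E_0\otimes\omega^{-1}$. Hence $\cM$ is smooth and geometrically irreducible of dimension $3g-3$.

For $m\geq0$, let $Z_m$ be the variety of pairs $(f,z)$, where $f\in H^0(\omega(2m))$ has finite \'etale zero scheme $D_f$ and $z$ is a section of $p$ over $D_f$. It is smooth and geometrically integral. It also classifies the pairs $(\cE,v)$, with $\cE\in\cM$ and $v\in H^0(\cE(m))$, such that $f=q_\cE(v)$ has finite \'etale zero scheme. Indeed, $z$ is the same as a rank two left ideal of $\cA|_{D_f}$, and to $(\cE,v)$ we attach the annihilator of $v|_{D_f}$. Conversely, if $\mathcal I\subset\cA$ is the preimage of such an ideal, we take $\cE(m)=\mathcal I(D_f)$, $v=1$, and $q_\cE=f\cdot\Nrd$. In particular there is a morphism $Z_m\to\cM$.

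The divisors in $|\omega|$ are the pullbacks of the effective divisors of degree $g-1$ on $\P^1$. Since $Y$ is generically the Weil restriction of $S$, the quotient of $Z_0$ by scaling of $f$ is open in $\Sym^{g-1}Y$. So
\begin{equation}\label{eq:Z0}
Z_0\text{ is $k$-birational to }M\times\G_m.
\end{equation}
The next two lemmas give the form of the Desale--Ramanan correspondence \cite{DR} that we need.

\begin{lem}\label{lem:E0}
For every line subbundle $\xi\subset E_0$, the integer $\deg E_0-2\deg\xi$ is odd and positive.
\end{lem}
\begin{proof}
This integer is the self-intersection of the section $\tilde\sigma$ of $p$ defined by $\xi$. Intersecting conjugate lines gives a section $\sigma$ of $\phi$. As $Y$ is smooth, $\sigma$ avoids the vertices of the singular fibers, and $U\to Y$ is finite and flat away from these vertices. So $\tilde\sigma={}^tU_*\sigma$.

The surface $U_*\tilde\sigma$ is cut out on $Y$ by the tangent planes to the fibers along $\sigma$. Put $a=H\cdot\sigma\geq0$. The quadratic form defining $Y$ has values in $\O_{\P^1}(1)$, so this surface has class $H+(a+1)\Phi$. Thus $\tilde\sigma^2=\sigma\cdot U_*\tilde\sigma=2a+1$.
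\end{proof}

\begin{lem}\label{lem:Z0}
The morphism $Z_0\to\cM$ is a $\G_m$-torsor over a dense open substack $\cM^\circ\subset\cM$.
\end{lem}
\begin{proof}
We may work over $\kbar$. By Mumford's theorem \cite{Mumford}, the parity of $h^0$ is constant in connected families of orthogonal bundles. For $E=\O\oplus(\det E_0\otimes\omega^{-1})$ we have $h^0(\cE)=h^0(E_0)+h^1(E_0)$, which is odd by Lemma~\ref{lem:E0}. So every $\cE\in\cM$ has a nonzero section $v\colon E\to E_0$.

We claim that the pairs $(\cE,v)$ with $v\neq0$ that do not lie in $Z_0$ form a stack of dimension $\leq3g-3$. Suppose first that $f=\det v$ is nonzero and has a multiple zero. Such $f$ depend on at most $g-1$ parameters. The subsheaves $E\subset E_0$ with a given determinant divisor of degree $2g-2$ depend on $2g-2$ parameters, as they are obtained by successive elementary modifications. This gives the bound.

Suppose next that $v$ has rank one. Its image is $\xi(-D)$ for a line subbundle $\xi\subset E_0$ and an effective divisor $D$. Put $\delta=\deg E_0-2\deg\xi>0$. The deformations of $\xi$ are sections of a line bundle of degree $\delta$, and $g\geq1$, so $\xi$ depends on at most $\delta$ parameters. The bundle $E$ is an extension of $\xi(-D)$ by $\det E\otimes\xi^{-1}(D)$. By Riemann--Roch, the stack of these extensions has dimension $3g-3-\delta-2\deg D$. The total is at most $3g-3-\deg D$, which proves the claim.

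The locus in the claim is stable under scaling of $v$, so it does not dominate $\cM$. Hence for general $\cE$ the fiber of $Z_0$ is $H^0(\cE)\setminus\{0\}$. Since $\dim Z_0=3g-2$, we get $h^0(\cE)=1$ on a dense open substack, and there these spaces form a line bundle.
\end{proof}

\subsection{The rationality construction}

\begin{prop}\label{prop:factor}
Let $c$ be an indeterminate. There is a splitting variety for $(A,c)$ over $k(c)$. Let $N$ be a $k$-variety whose function field is that of any such splitting variety. If $Y$ satisfies the norm condition, then $M\times N$ is stably $k$-rational.
\end{prop}
\begin{proof}
We first find a base point in $\cM(k)$. Choose a $0$-cycle $y_0$ of degree $g-1$ on $Y$, and a rational section $f_0$ of $\O_{\P^1}(g-1)$ with divisor $\phi_*y_0$. As in Lemma~\ref{lem:norm}, the divisor of $f_0$ on $C$ is the pushforward of a $0$-cycle on $S$. So $f_0$ has even order at every closed point $x$ where the fiber of $\cA$ is a division algebra. At the other points, some element of $\cA_x$ has a uniformizer as its reduced norm. Hence there are $a_x\in A^*$, almost all equal to $1$, such that $\Nrd(a_x)$ and $f_0$ have the same order at $x$. The module $\cE_0\subset A$ with stalks $\cA_xa_x^{-1}$ and form $q_0=f_0\cdot\Nrd$ is an object of $\cM(k)$. Corollary~\ref{cor:splitting}, applied to $(\cE_0\oplus\cE_0,\,q_0\perp-cq_0)$, proves the first assertion.

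Put $K=k(M)$. By~\eqref{eq:Z0}, the generic point of $Z_0$ is a pair $(cf,z)$ over $K(c)$, where $f$ is defined over $K$ and $f/f_0$ is admissible. By the norm condition, we may rescale $f$ and $c$ by inverse elements of $K^*$ so that $f/f_0$ is a reduced norm. Let $\cE\in\cM(K(c))$ be the module attached to $(cf,z)$. Its generic fiber is isometric to $cf_0\cdot\Nrd$. So the orthogonal bundle
\[
V=(\cE_0\oplus\cE,\ q_0\perp-q_\cE)
\]
on $C_{K(c)}$ has generic fiber similar to $\Nrd\perp-c\Nrd$. Fix $m$ so large that Corollary~\ref{cor:splitting} applies to $V$, and Lemma~\ref{lem:mult} applies to the bilinear forms of $\cE_0$ and of $\cE$. Then both maps
\begin{equation}\label{eq:dominant}
q_0\colon H^0(\cE_0(m))\to H^0(\omega(2m)),\qquad q_\cE\colon H^0(\cE(m))\to H^0(\omega(2m))
\end{equation}
have generically surjective differentials, so they are dominant.

Now consider
\[
W=\{(v_0,z)\mid v_0\in H^0(\cE_0(m)),\ (q_0(v_0),z)\in Z_m\}.
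\]
The fiber of $W$ over the generic $v_0$ is the Weil restriction of a conic over the \'etale scheme $D_{q_0(v_0)}$. This conic has a point, namely the annihilator of $v_0$. Hence $W$ is $k$-rational.

Map $W$ to $\cM$ through $Z_m$, and let $W'$ be the part of $W\times_\cM Z_0$ over $\cM^\circ$. The generic fiber of $W'\to Z_0$ consists of the pairs $(v_0,v)\in H^0(V(m))$ such that $q_0(v_0)=q_\cE(v)$ and this section has finite \'etale zero scheme. It is open in $I_m(V)$, and it is non-empty because the maps~\eqref{eq:dominant} are dominant. By Lemma~\ref{lem:Z0}, $W'$ is a $\G_m$-torsor over a non-empty open subset of $W$, so $W'$ is $k$-rational.

We have shown that $k(W')$ is the function field of a splitting variety for $(A,c)$ over $K(c)$. The same is true of $k(M\times N)$, by base change from $k(c)$. So $M\times N$ is stably $k$-birational to $W'$.
\end{proof}

\section{The criterion over an arbitrary field}\label{sec:cycles}

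We return to $g\geq2$. Let $\fa\subset\End_k(J)$ be the group of endomorphisms induced by $1$-cycles on $(P\times P)\sqcup(S\times S)$ over $k$. The diagonal of a degree two multisection of $p$ induces multiplication by $2$. So $1\in\fa$ as soon as $\fa$ contains an odd integer. In particular, the condition $1\in\fa$ may be checked over the perfect closure of $k$.

\subsection{Preparation for the proof of Theorem~\ref{thm:criterion}}

\begin{lem}\label{lem:a}
If $k$ is perfect, then $\fa$ is generated by the endomorphisms $(\Gamma\circ{}^t\Gamma')_*$ of $J$, where $B$ runs over the smooth projective connected curves over $k$ and $\Gamma,\Gamma'\in\CH^2(B\times Y)$.
\end{lem}
\begin{proof}
For a map $u$ from $B$ to $P$ or $S$, let $\Gamma_u$ be the pullback of the class in Proposition~\ref{prop:IJ}(1) or of $U$, respectively. Then $(\Gamma_u\circ{}^t\Gamma_v)_*=\pm e(u,v)$, which gives one inclusion. For the other, fix $B,\Gamma,\Gamma'$ and put $K=k(B)$.

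Suppose there is a map $u_0\colon B\to P$. The class $\Gamma$ defines a map from $B$ to a component of $\bCH^2$, which is a torsor of class $n[P]$ for some $n$. Subtracting $(n-1)u_0$ gives $u\colon B\to P$ with $\Gamma_*=u_*+(n-1)u_{0*}$. The same holds for $\Gamma'$, so $(\Gamma\circ{}^t\Gamma')_*$ is induced by a $1$-cycle on $P\times P$.

Otherwise the generic fiber of $\phi_K$ is anisotropic, so its $\CH_0$ is generated by $H^2$ \cite[Section 71]{EKM}. The group $\CH_1$ of a closed fiber is generated by the plane section and by pushforwards of lines defined over finite extensions. So $\CH^2(Y_K)$ is generated by $H^2$, $H\Phi$, and $U_*\CH_0(S_K)$. Constant classes, and classes supported over finitely many points of $B$, act as zero on $J_B$. Hence $\Gamma_*=Z_*$ and $\Gamma'_*=Z'_*$ for $1$-cycles $Z,Z'$ on $B\times S$. The $1$-cycle $Z\circ{}^tZ'$ on $S\times S$ induces $\pm(\Gamma\circ{}^t\Gamma')_*$.
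\end{proof}

The next argument follows \cite{Voisin}.

\begin{prop}\label{prop:necessary}
If $Y$ is universally $\CH_0$-trivial, then $1\in\fa$.
\end{prop}
\begin{proof}
We may assume that $k$ is perfect. Write $\Delta_Y=Y\times y+Z$ in $\CH^3(Y\times Y)$, where $y$ is a $0$-cycle and $Z$ is supported on $D\times Y$ for a divisor $D$. Let $j_i\colon D_i\to Y$ be resolutions of the components of $D$. There are $\Gamma_i\in\CH^2(D_i\times Y)$ such that $Z$ agrees with $\zeta=\sum_i\Gamma_i\circ j_i^*$ up to a cycle supported on $R\times Y$, where $\dim R\leq1$. Since $\Pic(Y_K)$ does not depend on $K$, this last cycle is equivalent to a sum of exterior products.

Exterior products act as zero on $J$. Hence $\zeta$ and ${}^t\zeta$ act as the identity on $J$, and so does
\[
\zeta\circ{}^t\zeta=\sum_{i,i'}\Gamma_i\circ(j_i^*\circ j_{i'*})\circ{}^t\Gamma_{i'}.
\]
The middle correspondence is $(j_{i'}\times j_i)^*\Delta_Y$, a $1$-cycle on $D_{i'}\times D_i$. Normalize its components, and pull back $\Gamma_i$ and $\Gamma_{i'}$ to them. This writes $\zeta\circ{}^t\zeta$ as an integral combination of correspondences as in Lemma~\ref{lem:a}.
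\end{proof}

For the other direction we use \'etale motivic cohomology, in the way Rosenschon--Sawant use it to prove Rost nilpotence \cite{RS}. On smooth projective varieties over a perfect field, correspondences act on $H^*_\et(-,\Z_{(2)}(*))$. The action is compatible with cycle classes and with the Bockstein maps from $H^*_\et(-,\Z/2)$. Moreover, the cycle class map $\CH^2\otimes\Z_{(2)}\to H^4_\et(-,\Z_{(2)}(2))$ is injective \cite[Proposition 2.9]{Kahn}.

\begin{prop}\label{prop:sufficient}
If $P(k)=\emptyset$ and $1\in\fa$, then $Y$ satisfies the norm condition.
\end{prop}
\begin{proof}
We check the hypothesis of Lemma~\ref{lem:norm}, for which we may assume that $k$ is perfect. By Lemma~\ref{lem:a}, some correspondence
\[
\psi=\Delta_Y-\sum_i n_i\,\Gamma_i\circ{}^t\Gamma_i'
\]
acts as zero on $J$. Then $\psi$ and ${}^t\psi$ both act as zero on $H^3(Y_\kbar,\Z_2)$ and on $J$.

For $\gamma\in\NS^2(Y_\kbar)$, the map $\psi_*$ contracts $(\bCH^2)^\gamma$ to a Galois-invariant point of $(\bCH^2)^{\psi_*\gamma}$. As $[P]$ has order $2$ or $4$, the degree $\psi_*\gamma\cdot\Phi$ is even. So $\psi_*\gamma$ is a multiple of $l\equiv H^2$ modulo $2$. The same holds for ${}^t\psi$. The classes $s,l$ span $H^4(Y_\kbar,\Z/2)$, since they pair perfectly with $H,\Phi$.

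Put $\varpi=\Delta_Y-\sum_{i=0}^3H^i\times H^{3-i}$. Since $H^3$ is odd, $\varpi$ kills every power of $H$ modulo $2$. Thus $\varpi$ kills the cohomology modulo $2$ in degrees $0$ and $6$, while $\varpi\circ\psi$ and $\varpi\circ{}^t\psi$ kill it in degree $4$. By duality, $\psi\circ\varpi$ kills it in degree $2$. So $\psi'=\varpi\circ\psi\circ\varpi$ is zero on $H^*(Y_\kbar,\Z/2)$. By the Hochschild--Serre spectral sequence, $\psi'$ is nilpotent on $H^*_\et(Y_K,\Z/2)$ for every $K$.

Let $K$ be perfect and $x\in A_0(Y_K)$. Exterior products kill $x$, and so does ${}^t\Gamma_i'$, because a curve has no cycles of codimension two. Hence $\psi'_*x=x$. On the other hand $2x=0$, so the class of $x$ in $H^6_\et(Y_K,\Z_{(2)}(3))$ comes from $H^5_\et(Y_K,\Z/2)$. This class is therefore both fixed by $\psi'$ and killed by a power of $\psi'$, so it vanishes. Then the $2$-torsion element ${}^tU_*x\in\CH^2(S_K)$ has trivial class, so it is zero.
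\end{proof}

\subsection{Proofs of Theorems~\ref{thm:criterion} and~\ref{thm:odd}}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
\eqref{c:factor}$\Rightarrow$\eqref{c:retract}: If $k$ is finite, then $P(k)\neq\emptyset$ by Lang's theorem, so $M$ is rational. If $k$ is infinite, the unirational variety $N$ has a dense set of $k$-points. A general slice $M\times\{n\}$ then exhibits $M$ as a rational retract of an affine space.

\eqref{c:retract}$\Rightarrow$\eqref{c:chow}: A smooth projective retract rational variety is universally $\CH_0$-trivial \cite[Lemme 1.5]{CTP16}. Let $\Xi\subset M\times Y$ be the closure of the universal $0$-cycle given by Proposition~\ref{prop:Y}(2). The generic point $(\eta_1,\dots,\eta_{g-1})$ of $Y^{g-1}$ defines a point of $M$ over $k(Y^{g-1})$, which is rationally equivalent to $\ell$. Hence $\sum\eta_i=\Xi_*\ell$ over this field.

It follows that the sum of the graphs of the projections $Y^{g-1}\to Y$, minus $Y^{g-1}\times\Xi_*\ell$, is equivalent to a cycle that does not dominate $Y^{g-1}$. By the moving lemma, this correspondence kills all $0$-cycles over all fields. Apply it to $x\times y\times\dots\times y$, where $x\in A_0(Y_K)$ and $y$ is a $0$-cycle of degree one. The result is $x$, so $x=0$.

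\eqref{c:chow}$\Rightarrow$\eqref{c:cycle}: This is Proposition~\ref{prop:necessary}.

\eqref{c:cycle}$\Rightarrow$\eqref{c:factor}: If $P(k)\neq\emptyset$, then $M$ is rational. Otherwise apply Propositions~\ref{prop:sufficient} and~\ref{prop:factor}, and multiply $N$ by a projective space.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:odd}]
By Theorem~\ref{thm:criterion}, retract rationality of $M$ means $1\in\fa$. A finite purely inseparable extension has odd degree and does not change $\End_k(J)$, so we may assume that $k$ is perfect.

Let $u,v\colon B\to P$ be maps over $k$. Let $P'$ be a torsor of class $[P]-[\bPic^{g-1}_C]=(3-2g)[P]$. Each $x\in P'(\kbar)$ translates the theta divisor $\Theta\subset\bPic_C^{g-1}$ to a divisor $\Theta+x$ on $P_\kbar$. Summing the points of $u_*v^*(\Theta+x)$ gives a Galois-equivariant map from $P'$ to a torsor of class $(\deg v^*\theta)[P]$. Translating $x$ by $a\in J(\kbar)$ translates this sum by $e(u,v)(a)$. Hence
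\begin{equation}\label{eq:theta}
(3-2g)\,e(u,v)_*[P]=(\deg v^*\theta)\,[P].
\end{equation}
As $4[P]=0$, we get $e(u,v)_*[P]\in2\Z[P]$ whenever $\deg v^*\theta$ is even.

For maps $u,v\colon B\to S$, the correspondence $\Gamma_u\circ{}^t\Gamma_v$ sends $(\bCH^2)^s$ to $(\bCH^2)^{nl}$ for some $n$. So in this case we always have $e(u,v)_*[P]\in2\Z[P]$. Since $[P]\notin2\Z[P]$, the condition $1\in\fa$ forces some $v\colon B\to P$ to have odd degree. This proves (1).

Now let $\rho(J)=1$, and let $v\colon B\to P$ have odd degree. The symmetric endomorphism $e(v,v)$ is an integer $n$, and its trace is $2\deg v^*\theta$ \cite{Matsusaka}. So $ng=\deg v^*\theta$, and both $n$ and $g$ are odd. In particular $1\in\fa$. Finally, \eqref{eq:theta} with $u=v$ gives $3n(g-1)[P]=0$, so $(g-1)[P]=0$.
\end{proof}

\section{The case of the real numbers}\label{sec:real}

By the \defi{signature} of a real quadratic form we mean the number of positive eigenvalues minus the number of negative ones. By \cite[Lemma 5.6]{JS}, a real $X\subset\P^{2g+1}$ contains a real $r$-plane if and only if
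\begin{equation}\label{eq:signature}
\text{every nondegenerate form in the pencil has signature }\leq2g-2r.
\end{equation}

\subsection{Proof of Theorem~\ref{thm:converse}}

\begin{lem}\label{lem:real}
If $k=\R$, $\rho(J)=1$, and $P$ contains a real curve of odd degree, then $P(\R)\neq\emptyset$.
\end{lem}
\begin{proof}
Suppose $P(\R)=\emptyset$. Let $v\colon B\to P$ be the normalization of an irreducible real curve of odd degree. Then $B$ is geometrically connected, and complex conjugation $\sigma$ acts freely on $B(\C)$. As above, $v_*v^\dagger$ is an odd integer. So $v^\dagger$ embeds $J[2]$ in $H^1(B(\C),\Z/2)$ as a $\sigma$-equivariant direct summand, preserving the pairings. This has two consequences.

First, $x\cdot\sigma x=0$ for all $x\in J[2]$, because $\sigma$ pairs off the points where a general loop meets its conjugate.

Second, $\sigma$ acts nontrivially on $J[2]$. Indeed, in the Cartan--Leray spectral sequence of $B(\C)\to B(\C)/\sigma$ we have $E_\infty^{3,1}=0$. The only differentials involving $E_2^{3,1}$ connect it to the one-dimensional spaces $E_2^{1,2}$ and $E_2^{5,0}$. So $H^3(\langle\sigma\rangle,J[2])$ has dimension at most $2$, whereas it would have dimension $2g\geq4$ for the trivial action.

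Now $J[2]$ is the group of even subsets of the branch locus of $\pi$ modulo complements, with pairing $|x\cap y|$ modulo $2$. By the second point, there is a non-real branch point $\lambda$. If there were also a real branch point $\tau$, then $x=\{\lambda,\tau\}$ would contradict the first point. So the pencil has no real singular member. The signature is then constant on the nonzero real forms of the pencil, and it changes sign under $q\mapsto-q$, so it is zero. By~\eqref{eq:signature}, $P(\R)\neq\emptyset$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
The implication (1)$\Rightarrow$(2) is \cite[Theorem 1.1]{JS}, and (2)$\Rightarrow$(3)$\Rightarrow$(4) are standard. Assume (4). Then $M(k)\neq\emptyset$ by the Lang--Nishimura lemma. If $P(k)=\emptyset$, Theorem~\ref{thm:odd} shows that $P$ contains a curve of odd degree and that $g$ is odd. So $k=\R$, which contradicts Lemma~\ref{lem:real}.
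\end{proof}

\subsection{Proofs of Theorem~\ref{thm:example} and Corollary~\ref{cor:isotopy}}
Let $g\geq1$ and $d=2g-1$. Let $T$ be the monic Chebyshev polynomial defined by $T(2\cos\vartheta)=2\cos d\vartheta$. It satisfies $T^2-4=(t^2-4)R^2$ for a real polynomial $R$. The polynomial $T-3$ is separable. It has one real root $\tau>2$, and non-real roots $\lambda_j,\overline\lambda_j$ for $1\leq j\leq g-1$. Let $X\subset\P^{2g+1}$ be the base locus of the real pencil
\begin{equation}\label{eq:pencil}
x_0^2+(t+2)x_1^2+(t-2)x_2^2+(t-\tau)x_3^2+\sum_{j=1}^{g-1}\operatorname{Re}\bigl((t-\lambda_j)(y_j+iz_j)^2\bigr).
\end{equation}
Its signed discriminant is $(t^2-4)(T(t)-3)$, which is separable of degree $2g+1$. So $X$ is smooth, and $C$ is the curve $w^2=(t^2-4)(T(t)-3)$.

\begin{proof}[Proof of Theorem~\ref{thm:example}]
The largest signature in the pencil is $4$. By~\eqref{eq:signature}, $M(\R)\neq\emptyset$ and $P(\R)=\emptyset$.

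The real points of $C$ lie over $[-2,2]$ and $[\tau,\infty]$. The fiber of $\phi$ is split for $-2<t<2$ and has no real point for $t>\tau$. By Witt's theorem \cite{Witt}, a Brauer class over $\R(C)$ is determined by its values at almost all real points. Hence
\[
A\cong(-1,\,4-t^2).
\]

Let $Y_1$, $C_1$, $A_1$ be the objects obtained for $g=1$, with coordinate $u$ on the base. The map $(t,w)\mapsto(T(t),R(t)w)$ is a cover $C\to C_1$ of odd degree $d$, and it pulls $A_1=(-1,4-u^2)$ back to $A$. By Springer's theorem, a splitting variety for $(A_1,c)$ over $\R(c)$ is also one for $(A,c)$. So we may use the same variety $N$ in Proposition~\ref{prop:factor} for $Y$ and for $Y_1$.

The threefold $Y_1$ is a blow-up of $\P^3$ along a smooth curve, so it satisfies the norm condition by Lemma~\ref{lem:norm}. For $g=1$ the variety $M$ is a point, so Proposition~\ref{prop:factor} shows that $N$ is stably $\R$-rational. By the same proposition, it remains to prove that $Y$ satisfies the norm condition.

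Let $K/\R$ be an extension, let $h\in K(t)^*$ be admissible, and let $h_1\in K(u)^*$ be its norm along $u=T(t)$. The generic fiber of $Y$ is the base change of that of $Y_1$, since both are Weil restrictions of the corresponding conics. This gives a rational map $Y\dashrightarrow Y_1$ covering $T$. By the Lang--Nishimura lemma, every point of the smooth variety $Y$, over any field, lifts to the closure of the graph. Hence $h_1$ is admissible for $Y_1$, and so
\[
h_1\in K^*\cdot\Nrd(A_{K(C)}^*).
\]

The field $L=K(t)(\sqrt{4-t^2})$ is the function field of a circle on which $t=2\cos\vartheta$. It is Galois over $K(u)$. The group is dihedral, generated by the rotation $r$ through $2\pi/d$ and the reflection $\iota$ that fixes $K(t)$. We have $\iota r^jh=r^{-j}h$, so
\[
h_1=\prod_{j=1-g}^{g-1}r^jh=h\cdot\Nm_{L/K(t)}\Bigl(\prod_{j=1}^{g-1}r^jh\Bigr).
\]
Since $4-t^2$ is the square of a pure quaternion in $A$, the last factor is a reduced norm. Thus $h\in K^*\cdot\Nrd(A_{K(C)}^*)$, as required.
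\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:isotopy}]
Take $X$ as in~\eqref{eq:pencil}, and let $X'$ be a small perturbation whose coefficients are algebraically independent over $\mathbb Q$. The Jacobian of $X'$ has endomorphism ring $\Z$ \cite{Zarhin}, and $X'$ has no real $(g-1)$-plane by~\eqref{eq:signature}. Now apply Theorem~\ref{thm:converse}.
\end{proof}

\subsection{An example in odd genus}
We end by showing that Lemma~\ref{lem:real} fails over function fields of real varieties.

\begin{prop}\label{prop:genus3}
There are a field $k\supset\R$ and a smooth complete intersection of two quadrics $X\subset\P^7$ over $k$ such that $\End(J_\kbar)=\Z$, $F_1(X)$ is retract $k$-rational, and $F_2(X)(k)=\emptyset$.
\end{prop}
\begin{proof}
Let $\delta=\prod_{j=1}^4(t-\lambda_j)(t-\overline\lambda_j)$ have no real roots, and let its non-leading coefficients be algebraically independent over $\mathbb Q$. Let $X_0$ be defined by the pencil $\sum_j\operatorname{Re}((t-\lambda_j)(y_j+iz_j)^2)$. It contains a real plane by~\eqref{eq:signature}. Its curve $C$ is $w^2=\delta(t)$, and $\End(J_\C)=\Z$ \cite{Zarhin}. The locus $C(\R)$ has two components and disconnects $C(\C)$.

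We use two facts from \cite{GH} about real curves $B$ of genus three with $B(\R)=\emptyset$. First, $\bPic^1_B(\R)=\emptyset$. Second, $J_B$ has the same topological type as $J$: both have real period matrices $\frac12\mathsf M+i\mathsf N$ with $\mathsf N$ positive definite and with the same symmetric integer matrix $\mathsf M$, which is alternating of rank two modulo $2$.

By local Torelli, the matrices $\mathsf N$ that come from plane quartics without real points contain a non-empty open set. Let $\mathsf N_0$ be the matrix of $J$. The matrices $\mathsf D\in\mathrm{GL}_3(\Z_{(2)})$ congruent to the identity modulo $2$ are dense in $\mathrm{GL}_3(\R)$, so we can choose one such that $\mathsf D\mathsf N_0{}^t\mathsf D$ comes from such a quartic $B$. Since $\frac12(\mathsf D\mathsf M\,{}^t\mathsf D-\mathsf M)$ has entries in $\Z_{(2)}$, the real matrix $\mathsf D$ identifies the two period lattices after tensoring with $\Z_{(2)}$. So there is a real isogeny $\beta\colon J_B\to J$ of odd degree. The torsor $P_1=\beta_*\bPic^1_B$ is nontrivial. The image of $B$ in $P_1$ has odd degree, because $\beta\beta^\dagger$ is an odd integer and $g=3$.

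The group $J[2]$ acts on $X_0\subset\P^7$ by projective transformations that fix each quadric of the pencil and its rulings, and it acts on $F_2(X_0)\cong J$ by translations \cite{Wang}. Lift $[P_1]$ to $H^1(\R,J[2])$ and twist. We obtain a form $X_1$ of $X_0$ inside a Severi--Brauer variety $\mathbb S$, and a form $M_1$ of $F_1(X_0)$. Put $k=\R(\mathbb S\times M_1)$ and $X=(X_1)_k$. Then $X$ is an intersection of two quadrics in $\P^7_k$ that contains a line, its curve is $C_k$, and $F_2(X)=(P_1)_k$. Any rational map from the geometrically rational variety $\mathbb S\times M_1$ to $P_1$ is constant, so $F_2(X)(k)=\emptyset$. By Theorem~\ref{thm:odd}(2), $F_1(X)$ is retract $k$-rational.
\end{proof}

\end{document}
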